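# Thixotropy in macroscopic suspensions of spheres: an exact law for the relaxation times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-dependent viscosity of a *macroscopic* (non-Brownian) suspension in a Couette cell is calculated from the suspension balance model. Any nonzero density mismatch is proved to make the response thixotropic, for every convex viscosity function. Near jamming the nonlinear model is solved exactly for arbitrary sequences of shear rates. After a step from $\dot\gamma_i$ to $\dot\gamma_f$ the relaxation time is

$$\tau=\frac{L^2}{20D_0r^2\dot\gamma_f}\,\frac{\dot\gamma_f+3\dot\gamma_i}{\dot\gamma_f+\dot\gamma_i},$$

where $L$ is the cell height, $r$ the sphere radius and $D_0$ the dimensionless shear-induced diffusivity. The mismatch drops out, and the same formula holds for arbitrary constitutive functions as the mismatch tends to zero. It yields both trends observed by Völtz *et al.*: the times fall with the shear rate, and they are longer after a step down. With no fitted parameter it gives 671 s and 16000 s for two steps where 968 s and 12182 s were measured.

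## I. INTRODUCTION

Many pastes and slurries of practical importance are thixotropic: their viscosity falls gradually when the shear rate is raised and recovers when it is lowered [1]. In *colloidal* suspensions this is attributed to a structure that flow breaks and Brownian motion rebuilds. Its kinetics is usually postulated. A common choice is $\dot\lambda=1/T-\alpha\dot\gamma\lambda$ with $\eta=\eta_0(1+\lambda^m)$ [2].

Völtz, Nitschke, Heymann and Rehberg [3] found thixotropy in a *macroscopic* suspension of glass beads, density-matched in a Newtonian liquid. The relaxation times were $10^3$–$10^4$ s, decreased with the shear rate, and were longer after downward steps. The authors left the origin open. They considered a hydrodynamic cause unlikely and suggested frictional contacts.

Coulomb friction alone cannot be the cause. Rigid, exactly neutrally buoyant spheres in Stokes flow have no intrinsic time scale [4]. Multiplying all velocities and forces by $\dot\gamma(t)>0$ maps a motion at unit rate onto a motion at rate $\dot\gamma(t)$. The viscosity then depends only on the accumulated strain and cannot follow steps in the rate. Load-dependent friction gives shear-thinning flow curves [5], but it does not by itself account for relaxation strains near $5\times10^4$.

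Another line of work concerns imperfect density matching, where settling competes with shear-induced diffusion [6]. Acrivos, Fan and Mauri [7] showed that a slight mismatch makes the Couette viscosity shear-thinning. They also found that their model describes the measured transient after a change of rate. This is the closest earlier work, and the mechanism used below is theirs. Later studies treated the resulting yield stress and viscosity bifurcation [8], transient dilation [9], and the strain needed for resuspension [10]. To my knowledge, none gives a general proof of thixotropy, a closed nonlinear law for arbitrary histories, or a formula for the difference between upward and downward steps.

These three results are derived here and applied to the experiment of Ref. [3]. Section II describes the model and the mathematical tools. Section III contains the results, and Section IV the conclusions.

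## II. THEORETICAL SETUP

Spheres of radius $r$ fill a narrow vertical Couette gap of height $L$ at mean packing fraction $\bar\phi$. The carrier fluid has viscosity $\eta_c$, and the density mismatch is $\Delta\rho\ne0$. The shear rate $\dot\gamma(t)$ is uniform and both ends are closed. The coordinate $x=z/L\in[0,1]$ points against the drift of the spheres.

In the suspension balance model [11,12] the particle flux is

$$-\frac{2r^2}{9\eta_c}f(\phi)\big[\partial_zP+|\Delta\rho|g\phi\big],\qquad P=\eta_c\dot\gamma\,\eta_n(\phi),$$

where $f$ is the hindrance function and $\eta_n$ the normal viscosity. Hence

$$\phi_t=kJ_x,\qquad J=\dot\gamma D(\phi)\phi_x+GB(\phi),\qquad J=0\ \text{ at }x=0,1, \tag{2.1}$$

with

$$k=\frac{r^2}{L^2},\qquad D=\tfrac29f\eta_n',\qquad B=\phi f,\qquad G=\frac{2|\Delta\rho|gL}{9\eta_c}.$$

The torque measures the average of the local shear viscosity $\eta_s$:

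$$\eta(t)=\int_0^1\eta_s(\phi)\,dx. \tag{2.2}$$

The functions $D,B,\eta_s$ are assumed smooth and positive between $0$ and the jamming fraction $\phi_m$, with $\eta_s''>0$. Their values at $\bar\phi$ are $D_0,B_0,\eta_0$.

A steady profile $\Phi$ satisfies

$$H(\Phi)=c-Gx/\dot\gamma,\qquad H'=D/B. \tag{2.3}$$

A rate $\dot\gamma_{\min}$ is called *admissible* if it has a steady profile $\Phi_{\min}$ with mean $\bar\phi$ and range $I=[\phi_-,\phi_+]\subset(0,\phi_m)$. Physically, there is no clear layer.

Every larger rate then has exactly one steady profile of mean $\bar\phi$, with range in $I$. Indeed, the mean increases continuously with $c$. The profile starting at $\phi_+$ lies above $\Phi_{\min}$, and the one ending at $\phi_-$ lies below it.

A *history* is a piecewise constant rate $\dot\gamma(t)\ge\dot\gamma_{\min}$. It starts from the uniform state or from a steady state at a rate $\dot\gamma_i\geq\dot\gamma_{\min}$. By standard parabolic theory [13], Eq. (2.1) has a unique continuous solution, smooth between steps, for as long as $\phi$ stays in a compact subset of $(0,\phi_m)$.

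The main tool is the cumulative concentration $F=\int_0^x\phi\,dx$. It obeys $F_t=kJ$ and has fixed values at both ends. Comparing cumulative masses is a standard technique for nonlinear diffusion [14].

**Lemma.**

1. The profile $\phi$ is nonincreasing in $x$ at all times.
2. If $\dot\gamma_1(t)\ge\dot\gamma_2(t)$ and $F_1\le F_2$ initially, then $F_1\le F_2$ at all times.
3. The steady $F$ decreases with the rate. Every solution stays in $I$ and exists for all times.
4. Two nonincreasing profiles in $I$ with equal means satisfy $|\eta_2-\eta_1|\le C\max|F_2-F_1|$. If $F_1\le F_2$, then $\eta_1\le\eta_2$, with equality only for identical profiles.
5. Let $W$ vanish at $x=0,1$ and satisfy
$$W_t=k\dot\gamma\,(dW_{xx}+bW_x+e), \tag{2.4}$$
with bounded coefficients, $d\ge d_*>0$, $|b|\le b_*$ and $|e|\le e_*$. Then
$$|W|\le C\big(\max|W(\cdot,0)|\,{\rm e}^{-\mu k\gamma}+e_*\big),\qquad \gamma=\int_0^t\dot\gamma\,dt,$$
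where $C$ and $\mu>0$ depend only on $d_*$ and $b_*$.

*Proof.* For parts 1 and 2 it suffices to treat an interval $[0,t_1]$ of constant rates. Let $\epsilon>0$.

(1) Suppose $\phi(x',t)-\phi(x,t)-\epsilon t$ has a positive maximum over $x\le x'$ and $t\le t_1$. Then $t>0$ and $x<x'$. At the ends $\phi_x=-GB/(\dot\gamma D)<0$, which excludes $x=0$ and $x'=1$. So $x$ is an interior local minimum of $\phi$ and $x'$ an interior local maximum. At such points $\phi_t=k\dot\gamma D\phi_{xx}$. The time derivative of the maximized function is therefore at most $-\epsilon$, a contradiction.

(2) At a positive maximum of $F_1-F_2-\epsilon t$ one has $\phi_1=\phi_2$ and $\phi_{1x}\le\phi_{2x}\le0$. Thus $J_1-J_2=D(\dot\gamma_1\phi_{1x}-\dot\gamma_2\phi_{2x})\le0$, which gives the same contradiction.

(3) For $\dot\gamma_1>\dot\gamma_2$, Eq. (2.3) shows that $H(\Phi_1)-H(\Phi_2)$ increases in $x$. So $\Phi_1-\Phi_2$ changes sign once, from negative to positive, and $F_1\le F_2$. The same holds if profile 1 is uniform. By part 2, every solution satisfies $F\le F_{\min}$, with equality at the ends. Hence $\phi(0,t)\le\phi_+$ and $\phi(1,t)\ge\phi_-$, and part 1 gives $\phi\in I$.

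(4) Put $W=F_2-F_1$. Convexity of $\eta_s$ and integration by parts give

$$-\int W\,\partial_x\eta_s'(\phi_1)\,dx\ \le\ \eta_2-\eta_1\ \le\ -\int W\,\partial_x\eta_s'(\phi_2)\,dx.$$

Both inequalities are strict unless $\phi_1=\phi_2$. The weights $-\partial_x\eta_s'(\phi_j)$ are nonnegative, with integrals at most $\eta_s'(\phi_+)-\eta_s'(\phi_-)$.

(5) Take $\kappa=(b_*+1)/d_*$, $\psi=2{\rm e}^\kappa-{\rm e}^{\kappa x}\geq 1$ and $\mu=\kappa/(2{\rm e}^\kappa)$. Then $d\psi''+b\psi'\le-\kappa\le-\mu\psi$. So $\psi\,(\max|W(\cdot,0)|\,{\rm e}^{-\mu k\gamma}+e_*/\mu)$ is a supersolution for $\pm W$. ∎

## III. THEORETICAL RESULTS

The first result needs no special constitutive functions and no restriction on the size of the steps.

**Theorem 1 (thixotropy).**

- (a) If two histories start from the same state and $\dot\gamma_1(t)\ge\dot\gamma_2(t)$ for all $t$, then $\eta_1(t)\le\eta_2(t)$ for all $t$.
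- (b) If the rate is eventually constant, $\eta$ converges exponentially to a value $\eta_\infty(\dot\gamma)$ that is independent of the history and strictly decreasing in $\dot\gamma$.
- (c) Starting from a steady state, $\eta$ decreases strictly for all times after a step up. It increases strictly for all times after a step down.
- (d) Start from a steady state, let the rate be nondecreasing until $t_1$, and let it stay at or above $\dot\gamma(t_1)$ until $t_2$. Then $\eta(t_2)\le\eta(t_1)$. In particular, the return branch of an up-and-down ramp never lies above the outgoing branch.

*Proof.* Statement (a) follows from parts 2 and 4 of the Lemma.

For (b), let $\Phi$ be the steady profile at the final rate and put $W=\int_0^x(\phi-\Phi)\,dx$. Then $W$ satisfies Eq. (2.4) with $d=D(\phi)$, $e=0$ and the bounded coefficient

$$b=\frac{[D(\phi)-D(\Phi)]\Phi_x+(G/\dot\gamma)[B(\phi)-B(\Phi)]}{\phi-\Phi}. \tag{3.1}$$

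Parts 5 and 4 give exponential convergence. Parts 3 and 4 give the strict decrease of $\eta_\infty$.

For (d), extend the history to negative times by its initial steady state, and put $\Delta=t_2-t_1$. Then $\dot\gamma(t+\Delta)\ge\dot\gamma(t)$ for $-\Delta\le t\le t_1$, so (a) applies.

For (c), the same time shift shows that $F$ and $\eta$ are nonincreasing after a step up. If $\eta$ took the same value twice, $F$ would be constant in between by part 4, so $\phi$ would reach $\Phi$ in finite time. But $W$ is initially nonnegative and not identically zero, so the strong maximum principle keeps it positive in the interior. For a step down all signs are reversed. ∎

The ordering survives when a clear layer forms. Suppose $D,B,\eta_s$ extend smoothly to $\phi=0$, with $B(0)=0$, $B$ bounded and $\int^{\phi_m}D\,d\phi=\infty$. If $D$ is replaced by $D+\nu$ with $\nu>0$, then $H$ takes all real values and every positive rate is admissible. Integrating $J=0$ gives $\int_{\bar\phi}^{\phi_+}D\,d\phi\le G\sup B/\dot\gamma_{\min}$, which keeps $\phi_+$ away from $\phi_m$ uniformly in $\nu$. The profiles are monotone and $\int|F_t|\,dx$ is bounded, so along a subsequence $\nu\to0$ they converge in $L^1$ at every time. Statements (a), (c) and (d) hold for these limit solutions with non-strict inequalities.

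Near jamming the viscosity can be found explicitly. In the standard constitutive functions [12], $\eta_s$ and $\eta_n$ diverge as $(\phi_m-\phi)^{-2}$ and $f$ vanishes as $\phi_m-\phi$. With $\delta=\phi_m-\bar\phi$ and $v=(\phi_m-\phi)/\delta$, their leading terms are

$$D=D_0v^{-2},\qquad B=B_0v,\qquad \eta_s=\eta_0v^{-2}. \tag{3.2}$$

Define

$$\dot\gamma_c=\frac{GB_0}{2\delta D_0},\qquad p_n=\frac{96}{\pi^4n^4}\quad(n\text{ odd}),\qquad \sum_np_n=1.$$

**Theorem 2 (exact constitutive law).** For the functions (3.2), every $\dot\gamma_{\min}>\dot\gamma_c\phi_m/\bar\phi$ is admissible. For every history,

$$\eta=\eta_0\Big(1+\sum_{n\ \rm odd}p_n\lambda_n^2\Big),\qquad \frac{d\lambda_n}{dt}=n^2\pi^2kD_0\,\big(\dot\gamma_c-\dot\gamma\lambda_n\big). \tag{3.3}$$

Initially $\lambda_n=0$ for the uniform state, and $\lambda_n=\dot\gamma_c/\dot\gamma_i$ for a steady state.

*Proof.* Equation (2.1) becomes

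$$v_t=kD_0\,\partial_x\big(\dot\gamma v^{-2}v_x-2\dot\gamma_cv\big),$$

with zero flux at the ends. Use the free volume $\xi=\int_0^xv\,dx\in[0,1]$ as the coordinate. This is a transformation of the type introduced by Storm and used in porous-media flow [15].

The inverse function $x=X(\xi,t)$ satisfies $X_\xi=1/v$, $X_{\xi\xi}=-v^{-3}v_x$ and $X_t=-\xi_t/v$. Therefore

$$X_t=kD_0\big(\dot\gamma X_{\xi\xi}+2\dot\gamma_c\big),\qquad X(0,t)=0,\quad X(1,t)=1. \tag{3.4}$$

The steady solution is $X=\xi+(\dot\gamma_c/\dot\gamma)\,\xi(1-\xi)$. Its concentration is positive at $\xi=1$ when $1-\dot\gamma_c/\dot\gamma>\delta/\phi_m$, which is the stated condition.

For odd $n$, the sine coefficients of $1$ and $\xi(1-\xi)$ are $4/(n\pi)$ and $8/(n\pi)^3$. For even $n$ they vanish. The solution of Eq. (3.4) is thus

$$Y\equiv X-\xi=\sum_{n\ \rm odd}\frac{8\lambda_n(t)}{(n\pi)^3}\sin n\pi\xi,$$

with $\lambda_n$ as in Eq. (3.3). Finally,

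$$\frac{\eta}{\eta_0}=\int_0^1v^{-2}dx=\int_0^1(1+Y_\xi)^3d\xi=1+3\int_0^1Y_\xi^2\,d\xi,$$

because $Y_\xi$ is odd about $\xi=1/2$. Parseval's identity gives Eq. (3.3). ∎

The steady flow curve is $\eta_\infty=\eta_0[1+(\dot\gamma_c/\dot\gamma)^2]$. Since $p_1=0.986$, the first mode dominates. That mode obeys exactly the phenomenological model of Ref. [2], with $m=2$ and all coefficients determined.

Consider now a step from the steady state at $\dot\gamma_i$ to $\dot\gamma_f=q\dot\gamma_i$, with $q\ne1$. Define the relaxation function and the relaxation time by

$$R(t)=\frac{\eta(t)-\eta_\infty}{\eta(0)-\eta_\infty},\qquad\tau=\int_0^\infty R\,dt.$$

For an exponential relaxation, $\tau$ is the usual time constant.

**Corollary (relaxation times).** Under the assumptions of Theorem 2,

$$R(t)=\frac{2h(t)+(q-1)h(2t)}{q+1},\qquad h(t)=\sum_{n\ \rm odd}p_n\,{\rm e}^{-n^2\pi^2kD_0\dot\gamma_ft}, \tag{3.5}$$

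$$\boxed{\ \tau=\frac{L^2}{20D_0r^2\dot\gamma_f}\;\frac{\dot\gamma_f+3\dot\gamma_i}{\dot\gamma_f+\dot\gamma_i}\ } \tag{3.6}$$

*Proof.* Equation (3.3) gives

$$\lambda_n=\frac{\dot\gamma_c}{\dot\gamma_f}\Big[1+(q-1){\rm e}^{-n^2\pi^2kD_0\dot\gamma_ft}\Big].$$

Squaring and summing yields Eq. (3.5). Since $\sum_{n\,\rm odd}n^{-6}=\pi^6/960$, one has $\int_0^\infty h\,dt=1/(10kD_0\dot\gamma_f)$. Equation (3.6) follows. ∎

Equation (3.6) has three consequences.

- The time $\tau$ does not depend on $\Delta\rho$. Better density matching reduces the amplitude but leaves the relaxation time unchanged.
- It decreases with $\dot\gamma_f$, both at fixed $\dot\gamma_i$ and at fixed $q$.
- At a given final rate, every step down is slower than every step up. The ratio is below 3, and this bound is sharp.

The last ordering holds at every instant, because $R=h(2t)+2[h(t)-h(2t)]/(q+1)$ decreases with $q$. It arises because the viscosity is quadratic in the stratification.

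The next theorem shows that these results do not depend on the special form (3.2).

**Theorem 3 (universality).**

- (a) Let $(\phi_m-\phi)^2\eta_s$, $(\phi_m-\phi)^2\eta_n$ and $f/(\phi_m-\phi)$ be smooth and positive up to $\phi_m$, as in Ref. [12]. Let $\delta\to0$ with $\dot\gamma_{\min}/\dot\gamma_c>1$ fixed. Then Eq. (3.3) holds with an error $O(\delta\eta_0)$, uniformly in time and in the history.
- (b) Let $D,B,\eta_s$ be any functions allowed in Section II. Fix $\bar\phi$ and $q\ne1$, and let $\varepsilon=G/\dot\gamma_f\to0$. Then Eq. (3.5) holds with a uniform error $O(\varepsilon)$, and Eq. (3.6) holds with a relative error $O(\varepsilon)$.

*Proof of (a).* On compact intervals of $v>0$, the relations (3.2) hold up to factors $1+O(\delta)$. The steady profile solves

$$v_x=(2\dot\gamma_c/\dot\gamma)\,v^3\,[1+O(\delta)],\qquad \int v\,dx=1.$$

At $\delta=0$ and $\dot\gamma=\dot\gamma_{\min}$ its range is compact, and $\int v\,dx$ increases strictly with $v(0)$. By continuous dependence, $\dot\gamma_{\min}$ is admissible for small $\delta$, with range in a fixed compact interval. By the Lemma, all solutions stay in that interval.

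Let $\hat v$ be the solution of Theorem 2, and put $\chi=-X_{\xi\xi}$. On an interval of constant rate starting at $t_0$, Eq. (3.4) gives

$$\chi(t)=S\chi(t_0)+(1-S1)\,2\dot\gamma_c/\dot\gamma,$$

where $S$ is the Dirichlet heat propagator. Since $S$ preserves positivity and $S1\le1$, one has $0\le\chi\le2\dot\gamma_c/\dot\gamma_{\min}$. Hence $\hat v_x=\hat v^3\chi$ is bounded.

The difference $W=\int_0^x(v-\hat v)\,dx$ satisfies Eq. (2.4), with $kD_0$ in place of $k$ and

$$d=\frac{D}{D_0},\qquad bW_x=(v^{-2}-\hat v^{-2})\hat v_x-\frac{2\dot\gamma_c}{\dot\gamma}(v-\hat v),\qquad e=O(\delta).$$

For a uniform initial state, part 5 of the Lemma gives $W=O(\delta)$ at all times. Letting $t\to\infty$ at constant rate shows that the steady states also differ by $O(\delta)$, so the bound covers them as initial data too. Part 4, applied to the convex function $v^{-2}$, completes the proof.

*Proof of (b).* Put $s=k\dot\gamma_ft$ and $\beta=B_0/D_0$, and let $\|\cdot\|$ be the $L^2$ norm. The final steady profile is

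$$\Phi=\bar\phi+\varepsilon\beta(\tfrac12-x)+O(\varepsilon^2).$$

The initial profile has the same form with $q\varepsilon$ in place of $\varepsilon$. By the Lemma, $\phi-\bar\phi=O(\varepsilon)$ at all times.

The deviation $\theta=\phi-\Phi$ has zero mean and satisfies

$$\theta_s=\partial_x[D(\phi)\theta_x+b\theta].$$

Here $b=O(\varepsilon)$ is given by Eq. (3.1), and the bracket vanishes at the ends. Multiply by $\theta$ and use $\|\theta\|\le\|\theta_x\|/\pi$. For small $\varepsilon$ this gives $\frac{d}{ds}\|\theta\|^2\le-D_0\|\theta_x\|^2$. With $\omega=\pi^2D_0/2$ it follows that

$${\rm e}^{\omega s}\|\theta\|^2+\frac{D_0}{2}\int_0^s{\rm e}^{\omega s'}\|\theta_x\|^2ds'\le C\varepsilon^2. \tag{3.7}$$

Let $\vartheta$ solve $\vartheta_s=D_0\vartheta_{xx}$, with $\vartheta_x=0$ at the ends and initial value $(q-1)\varepsilon\beta(\frac12-x)$. The error $\zeta=\theta-\vartheta$ has zero mean, is initially $O(\varepsilon^2)$, and obeys

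$$\frac{d}{ds}\|\zeta\|^2=-2D_0\|\zeta_x\|^2-2\int\zeta_x\big[(D-D_0)\theta_x+b\theta\big]dx\le-D_0\|\zeta_x\|^2+C\varepsilon^2\|\theta_x\|^2.$$

Multiplying by ${\rm e}^{\omega s}$ and using Eq. (3.7) gives $\|\zeta\|\le C\varepsilon^2{\rm e}^{-\omega s/2}$.

Taylor's formula and $\int\theta\,dx=0$ give

$$\eta-\eta_\infty=\eta_s''(\bar\phi)\int\theta\,\big(\Phi-\bar\phi+\tfrac12\theta\big)\,dx+O(\varepsilon^2\|\theta\|).$$

Replace $\theta$ by $\vartheta$ and insert $\frac12-x=\sum_{n\,\rm odd}4\cos(n\pi x)/(n\pi)^2$. The result is

$$\eta-\eta_\infty=\frac{\eta_s''(\bar\phi)\,\varepsilon^2\beta^2}{24}\Big[2(q-1)h(t)+(q-1)^2h(2t)\Big]+O(\varepsilon^3{\rm e}^{-\omega s/2}).$$

Dividing by the value at $t=0$, and then integrating over time, proves both claims. ∎

Equation (3.6) can be compared with the numbers quoted in the text of Ref. [3]. There $L=44.3$ mm, $2r=61.13\ \mu$m and $\bar\phi=0.5049$. The diffusivity correlation of Leighton and Acrivos [6],

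$$D=\tfrac13\phi^2\big(1+\tfrac12{\rm e}^{8.8\phi}\big),$$

gives $D_0=3.70$. Hence $L^2/(20D_0r^2)=2.84\times10^4$.

| Step in $\dot\gamma$ (s⁻¹) | Eq. (3.6) | Measured [3] |
|---|---|---|
| 5 → 50 | 671 s | 968 s |
| 10 → 100 | 336 s | given only graphically |
| 50 → 5 | 16000 s | 12182 s |
| 100 → 50 | 1330 s | given only graphically |
| 500 → 100 | 757 s | given only graphically |

The two quoted times are reproduced within a factor of 1.5, and the five predictions follow both reported trends. The agreement should be read as one of order of magnitude. Published values of $D_0$ vary several-fold, and the measured times come from exponential fits over finite intervals. The ratio of the two quoted times, which does not involve $D_0$, is 24 in the theory and 13 in the experiment.

The mismatch needed is small. For the functions (3.2),

$$\dot\gamma_c=\frac{|\Delta\rho|gL\bar\phi}{4\eta_c\eta_n(\bar\phi)}.$$

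As an illustration, take $|\Delta\rho|=5$ kg/m³, half a unit in the last quoted digit of the density. Take $\eta_c\eta_n=0.15$ Pa s, half the shear viscosity implied by the Péclet numbers of Ref. [3]. Then $\dot\gamma_c=1.8$ s⁻¹, and the steady viscosity at 5 s⁻¹ is raised by 13%. At rest, with $f=0.03$–$0.06$, the beads would settle only 0.1–0.2 mm per hour.

## IV. CONCLUSION

Within the suspension balance model, a macroscopic suspension in a Couette cell is thixotropic for every nonzero density mismatch. Near jamming its viscosity obeys the closed law (3.3). The relaxation time (3.6) decreases with the shear rate and is up to three times longer after a step down than after a step up to the same rate. Times of hours are therefore compatible with a hydrodynamic origin, because they are set by diffusion over the height of the cell.

The theorems concern the model and do not prove that a mismatch caused the observations of Ref. [3]. The mismatch in that experiment is unknown, and the amplitudes have not been compared. For the mismatch used above, the predicted effect at 50 s⁻¹ and beyond is only about 0.1%, so larger changes at those rates would need a further cause. The initial decay after loading and the hexagonal order at the wall are not explained. Particle exchange with the volume below the inner cylinder is also neglected.

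Two experiments would decide the matter. First, halving the filled height should divide $\tau$ by four, whereas a local mechanism would leave it unchanged.

Second, the effect should reverse in plane shear between horizontal plates at controlled stress $\sigma$. There Eq. (2.1) holds with $\sigma$ in place of $\dot\gamma$, provided $\eta_n/\eta_s$ increases with $\phi$. The measured average is then the fluidity $1/\eta_s$. If this is strictly convex, as for Eq. (3.2), Theorem 1 applies to it, and the viscosity must rise after the stress is raised.
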